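# Optimal $L_p$ error estimates and bounded Lebesgue constants for restricted kernels on embedded manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuselier and Wright proved $L_2$-based error estimates for interpolation by kernels restricted to a closed $k$-dimensional submanifold, with native space $H^s$. These estimates and their later extensions lose a factor $h^{-k/2}$ in the maximum norm. We remove this loss for every kernel whose integral operator is an elliptic pseudodifferential operator, including restricted Matérn kernels of every real order. We obtain error estimates in all $L_p$ scales up to the saturation order $2s$, bounded Lebesgue constants on quasi-uniform nodes, and algebraic decay of the Lagrange functions. For smooth targets no condition on the mesh ratio is needed. We also treat Wendland kernels with small or large support, and show that the original hypothesis of Fuselier and Wright alone does not allow the loss to be removed.

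## 1. Setting and known results

Let $M\subset\mathbb R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $1\le k<d$. We use Euclidean distance, which on $M$ is comparable to geodesic distance. For a finite set $X\subset M$ put
$$h=\max_{x\in M}\operatorname{dist}(x,X),\qquad q=\tfrac12\min_{\xi\ne\xi'\in X}|\xi-\xi'|,\qquad \rho=h/q\ge1 .$$

Let $\psi$ be a continuous, symmetric, positive definite kernel on $M$ whose native space is $H^s(M)$, $s>k/2$, with equivalent norms. Let $I=I_X$ be interpolation on $X$ from $V_X=\operatorname{span}\{\psi(\cdot,\xi):\xi\in X\}$, and let $E=1-I$. Let $\chi_\xi\in V_X$ be the Lagrange functions and $\Lambda_X=\|\sum_\xi|\chi_\xi|\|_{L_\infty}$ the Lebesgue constant. The integral operator $Tg=\int_M\psi(\cdot,y)g(y)\,dy$ extends to an isomorphism $H^{-s}\to H^s$. We write $A=T^{-1}$.

Fuselier and Wright [FW] take $\psi(x,y)=\phi(x-y)$, where
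$$\widehat\phi(\zeta)\asymp(1+|\zeta|^2)^{-\tau},\qquad \tau>d/2. \tag{1}$$
They show that the native space is $H^s(M)$ with $s=\tau-(d-k)/2$. Their main result is
$$\|Ef\|_{W^\mu_r}\le C\rho^{s-\beta}h^{\beta-\mu-k(1/2-1/r)_+}\|f\|_{H^\beta} \tag{2}$$
for $k/2<\beta\le s$ and integers $0\le\mu<\lfloor\beta\rfloor-k/2$. They also prove $\|Ef\|_{L_2}\le Ch^{2s}\|Af\|_{L_2}$. They observe the rate $h^{2s}$ numerically in $L_\infty$ as well, but do not prove it.

The best later results known to me are of three kinds.

* **Hilbert-scale estimates.** Karvonen, Santin and Wenzel [KSW] treat the range between $s$ and $2s$. Wenzel [Wz] proves inverse and saturation theorems in $L_2$. For restricted Matérn kernels and surface splines, Hangelbroek, Rieger and Wright [HRW] obtain interpolation estimates in $H^\mu$ with $\mu>s$, a Bernstein inequality, and cases in which $T$ is a Sobolev isomorphism. They also give Besov estimates for a non-interpolatory scheme. The interpolation estimates yield $h^{2s-k/2}$ in $L_\infty$.
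* **General stability.** For Sobolev kernels and quasi-uniform nodes in a domain, De Marchi and Schaback [DS] prove $\Lambda_X\lesssim\sqrt{\#X}$.
* **Special kernels or nodes.** Hangelbroek, Narcowich and Ward [HNW1, HNW2] prove that $\Lambda_X$ is bounded, and deduce maximum-norm estimates, for kernels associated with elliptic *differential* operators. These include certain restricted surface splines on spheres. See [EVH] for intervals and [Bu, Be] for lattices.

The scattered-data arguments in the last group go back to Matveev and use the locality of the native inner product. For a restricted kernel on a general manifold this inner product is nonlocal, and $s$ need not be an integer.

## 2. New results

Call $\psi$ **regular** if $T$ is an elliptic pseudodifferential operator in $\Psi^{-2s}=\Psi^{-2s}_{1,0}(M)$. Section 6 shows that the restrictions of the following kernels are regular, on every $M$:

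* every $\phi$ satisfying (1) and
$$|\partial^\alpha\widehat\phi(\zeta)|\le C_\alpha(1+|\zeta|)^{-2\tau-|\alpha|}\quad\text{for all }\alpha, \tag{3}$$
in particular every Matérn kernel;
* the Wendland kernels $\phi_{d,m}(|x|/\delta)$, $m\ge1$, with $\delta\ge\operatorname{diam}M$.

Write $B^\sigma_p$ for the Besov space $B^\sigma_{p,\infty}(M)$. For $\sigma>0$ it contains $W^\sigma_p$, and $B^\sigma_\infty$ is the Hölder–Zygmund space. Put
$$\|f\|_{\beta,p}=\|f\|_{B^\beta_p}\quad(\beta<2s),\qquad \|f\|_{2s,p}=\|Af\|_{L_p}.$$
For regular kernels the last norm is finite on $B^{2s}_{p,1}$, and so on all smooth functions.

**Theorem 1 (error estimates).** Let $\psi$ be regular. There is $h_0>0$ such that the following holds whenever $h\le h_0$. Let
$$1\le p,r\le\infty,\qquad \kappa=k(1/p-1/r)_+,\qquad k/p<\beta\le2s,\qquad 0\le\mu<\beta-\kappa .$$

(a) *Arbitrary nodes.* Put $s_p=s+k(1/p-1/2)_+$. Let $\Theta=\rho^{(s_p-\beta)_+}$ if $\beta\ne s_p$, and $\Theta=1+\log\rho$ if $\beta=s_p$. If $\mu<s-k(1/2-1/r)_+$, then
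$$\|f-I_Xf\|_{W^\mu_r}\le C\,\Theta\,h^{\beta-\mu-\kappa}\|f\|_{\beta,p},$$
with $C$ independent of $X$ and $f$.

(b) *Quasi-uniform nodes.* If $\rho\le\rho_0$ and $\mu<2s-k+k/r$, then
$$\|f-I_Xf\|_{W^\mu_r}\le C(\rho_0)\,h^{\beta-\mu-\kappa}\|f\|_{\beta,p}.$$

For $p=2$ and $\beta<s$, part (a) gives (2) for a larger class of targets. For $p=r=\infty$ it gives
$$\|f-I_Xf\|_{L_\infty}\le Ch^\beta\|f\|_{\beta,\infty}.$$
This holds for $0<\beta\le2s$ on quasi-uniform nodes, and for $s<\beta\le2s$ on **arbitrary** nodes.

The experiments in [FW] use $\phi_{3,2}$ with $\delta=\operatorname{diam}M$. Theorem 1 therefore proves the maximum-norm rates $h^6$ on their curve and $h^7$ on their torus. The $L_2$ theory gives $h^{5.5}$ and $h^6$.

**Theorem 2 (localization and stability).** Let $\psi$ be regular and $h\le h_0$. Let $\psi_X(\cdot,y)=E\psi(\cdot,y)$ be the power kernel. With $C$ independent of $X$,
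$$|\psi_X(x,y)|\le Ch^{2s-k}\Big(1+\frac{|x-y|}h\Big)^{-k-2s},$$
$$|\chi_\xi(x)|\le C\rho^{s-k/2}\Big(1+\frac{|x-\xi|}h\Big)^{-k-2s},\qquad \Lambda_X\le C\rho^s .$$

Wendland kernels with small support are not regular, because they are singular at $|x-y|=\delta$. We treat them by perturbation.

**Theorem 3 (small support).** Let $k\le\lfloor d/2\rfloor+1$, which includes all curves and surfaces in $\mathbb R^3$. There is $\delta_0(M)>0$ such that, for each fixed $0<\delta<\delta_0$ and $m\ge1$, Theorem 1(b) holds for the restriction of $\phi_{d,m}(|x|/\delta)$. Moreover $\Lambda_X\le C(\rho_0)$ for $h\le h_0$ and $\rho\le\rho_0$, and $Af$ is smooth whenever $f$ is.

**Theorem 4 (sharpness).**

(a) Let $\psi$ be regular and $f=Tg$ with $0\ne g\in L_1$. There is $c_f>0$ such that $\|f-u\|_{L_1}\ge c_f(\#X)^{-2s/k}$ for all $X$ and all $u\in V_X$. Hence, on quasi-uniform nodes, $\|f-I_Xf\|_{L_p}\asymp h^{2s}$ for every smooth $f\neq0$ and every $1\le p\le\infty$.

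(b) Let $\psi$ be regular, $s\notin\mathbb N$ and $\gamma>k+2s$. There is no sequence of node sets with $h\to0$ and bounded $\rho$ along which $|\chi_\xi(x)|\le C(1+|x-\xi|/h)^{-\gamma}$ for all $x,\xi$.

(c) Suppose $M\cap[-5,5]^d=[-5,5]^k\times\{0\}$, and let $\tau>d/2$. There are a real even $\phi$ satisfying (1) and node sets with $h\to0$ and bounded $\rho$ such that $\Lambda_X\ge c\sqrt{\#X}$ and, for every $\beta>0$,
$$\sup_{\|f\|_{B^\beta_\infty}\le1}\|f-I_Xf\|_{L_\infty}\ge c_\beta h^{\beta-k/2}.$$

By (c), some hypothesis beyond (1) is necessary in Theorems 1–3.

The central step is Lemma 6. It is a Caccioppoli inequality with a nonlocal tail, in the spirit of [DKP], combined with an elementary use of matrices with polynomial decay, as in [J]. The main observation is that the commutator of $A$ with a cutoff at scale $Lh$ is $O(1/L)$ on functions that vanish on $X$.

## 3. Standard tools

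Function spaces on $M$ are defined by a finite atlas. Implied constants never depend on $X$ or $f$, except through $\rho_0$ where quasi-uniformity is assumed. Let $a(u,v)=\langle Au,v\rangle$ be the native inner product, and let $H_X=\{v\in H^s:v|_X=0\}$. The reproducing property gives
$$a(Ef,v)=a(f,v)\qquad(f\in H^s,\ v\in H_X). \tag{4}$$

Fix an integer $K>2s+k$. For $0<t\le1$ put $[v]_{p,t}=\sum_{j=0}^Kt^j\|v\|_{W^j_p}$. Sums over $t$ run over $1,\frac12,\frac14,\dots$. For (F1)–(F3) see [Tr] and [Hö, §18.1].

**(F1)** We have $B^\mu_{r,1}\subset W^\mu_r\subset B^\mu_r$ for $\mu\ge0$, and $B^\sigma_p\subset B^{\sigma-\kappa}_r$. Also
$$t^\mu\|v\|_{W^\mu_r}\lesssim\|v\|_{L_r}+t^\sigma\|v\|_{B^\sigma_r}\qquad(0\le\mu<\sigma),$$
$$\|v\|_{W^\sigma_r}\lesssim t^{-\sigma-\kappa}[v]_{p,t}\qquad(0\le\sigma\le2s).$$
For $\sigma>0$ the last bound also holds for the $B^\sigma_{r,1}$ norm.

**(F2)** Let $0<\beta<K$. Every $f\in B^\beta_p$ is a sum $\sum_tf_t$ of smooth functions with $[f_t]_{p,t}\lesssim t^\beta\|f\|_{B^\beta_p}$. Conversely, $\|\sum_tf_t\|_{B^\beta_p}\lesssim\sup_tt^{-\beta}[f_t]_{p,t}$.

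**(F3)** An operator in $\Psi^\gamma$ maps $B^\sigma_{p,u}$ to $B^{\sigma-\gamma}_{p,u}$ for all real $\sigma$ and $1\le p,u\le\infty$. The inverse of an invertible elliptic operator is pseudodifferential. So, for regular $\psi$, we have $A\in\Psi^{2s}$, and $[A,x_\alpha]\in\Psi^{2s-1}$ for each ambient coordinate $x_\alpha$. The kernel of $A$ is $O(|x-y|^{-k-2s})$ off the diagonal. With (F1),
$$\|Av\|_{L_r}\lesssim t^{-2s-\kappa}[v]_{p,t}. \tag{5}$$

**(F4)** For small $h$ and $v\in H_X$,
$$\|v\|_{H^\sigma}\lesssim h^{s-\sigma}\|v\|_{H^s}\quad(0\le\sigma\le s),\qquad \|v\|_{L_\infty}\lesssim h^{s-k/2}\|v\|_{H^s}.$$
The case $\sigma=0$ is the zeros lemma of [NWW], proved for all real $s>k/2$ in [ALT], and applied in charts as in [FW]. The other bounds follow from it by interpolation inequalities. The same bounds hold for any $v\in H^s$ supported in a set of diameter $O(h)$, because such a $v$ vanishes on a set of fill distance $O(h)$.

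**(F5)** If $[\theta]_{\infty,t}\lesssim1$, then $\|\theta v\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}+t^{-\sigma}\|v\|_{L_2}$ for $0\le\sigma\le K$. Indeed, by Leibniz's rule, multiplication by $\theta$ is uniformly bounded for the norms $\|(1-t^2\Delta)^{\sigma/2}v\|_{L_2}$ with $\sigma=0$ and $\sigma=K$. Interpolation gives the rest.

Finally, fix $b\in C_c^\infty(\{|x|<1/4\})$ with $b(0)=1$. For $y\in\mathbb R^X$ put $F_y=\sum_\xi y_\xi\, b((\cdot-\xi)/q)$. The bumps have disjoint supports, so
$$F_y|_X=y,\qquad [F_y]_{p,q}\lesssim q^{k/p}\|y\|_{\ell_p}. \tag{6}$$

## 4. Localization

In Sections 4 and 5, $\psi$ is regular.

Fix $0\le\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{i\in\mathbb Z^d}\eta(\cdot-i)=1$. For $0<\ell\le1$ put
$$\eta_i(x)=\eta(x/\ell-i),\qquad Q_i=M\cap\ell(i+[-1,1]^d),\qquad J=\{i:Q_i\ne\emptyset\}.$$
We use the maximum norm on indices. Since $M$ is a compact $k$-manifold, $\operatorname{vol}Q_i\lesssim\ell^k$, and $\#\{j\in J:|i-j|\le R\}\lesssim R^k$ for $R\ge1$. Hence the weights $\omega_{ij}=(1+|i-j|)^{-k-2s}$ satisfy, uniformly in $\ell$,
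$$\sum_{j\in J}\omega_{ij}\le C_0,\qquad \sum_{l\in J}\omega_{il}\omega_{lj}\le C_0\,\omega_{ij}. \tag{7}$$
For the second bound, note that one of $|i-l|$, $|l-j|$ is at least $|i-j|/2$.

If $|i-j|\ge3$ and $v,w\in H^s$ are supported in $Q_j$ and $Q_i$ respectively, the kernel bound in (F3) and Cauchy–Schwarz give
$$|a(v,w)|\lesssim\ell^{-2s}\omega_{ij}\|v\|_{L_2}\|w\|_{L_2}. \tag{8}$$

Now take $\ell=Lh\le1$ with $L\ge1$. Until $L$ is fixed, constants do not depend on it.

**Lemma 5.** Let $c_i(v,w)=a(\eta_iv,w)-a(v,\eta_iw)$. For $v,w\in H_X$,
$$|c_i(v,w)|\lesssim L^{-1}\|v\|_{H^s}\|w\|_{H^s}.$$

*Proof.* Extend $a$ complex-bilinearly, and put $e_\zeta(x)=e^{\mathrm i\zeta\cdot x}$ for $\zeta\in\mathbb R^d$. Differentiating $t\mapsto a(e_{t\zeta}v,e_{(1-t)\zeta}w)$ gives
$$a(e_\zeta v,w)-a(v,e_\zeta w)=\mathrm i\sum_{\alpha=1}^d\zeta_\alpha\int_0^1\big\langle[A,x_\alpha]e_{t\zeta}v,\ e_{(1-t)\zeta}w\big\rangle\,dt .$$
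The operator $[A,x_\alpha]$ maps $H^{s-1/2}$ to $H^{1/2-s}$, and $s>1/2$. By (F5) and (F4),
$$\|e_{t\zeta}v\|_{H^{s-1/2}}\lesssim\|v\|_{H^{s-1/2}}+(1+|\zeta|)^{s-1/2}\|v\|_{L_2}\lesssim h^{1/2}(1+h|\zeta|)^{s-1/2}\|v\|_{H^s},$$
and likewise for $w$. Write $\eta_i$ as a Fourier integral on $\mathbb R^d$. Since $|\widehat{\eta_i}(\zeta)|=\ell^d|\widehat\eta(\ell\zeta)|$,
$$|c_i(v,w)|\lesssim\|v\|_{H^s}\|w\|_{H^s}\int_{\mathbb R^d}\ell^d|\widehat\eta(\ell\zeta)|\,h|\zeta|\,(1+h|\zeta|)^{2s-1}d\zeta .$$
The integral is $O(h/\ell)$. ∎

**Lemma 6.** There are $L$ and $h_0$ such that the following holds for $h\le h_0$. Let $u\in H_X$ and $\lambda_i\ge0$ satisfy
$$|a(u,\eta_iv)|\le\lambda_i\|v\|_{H^s}\qquad(v\in H_X,\ i\in J).$$
Then $\|\eta_iu\|_{H^s}\lesssim\sum_j\omega_{ij}\lambda_j$.

*Proof.* Put $z_i=\|\eta_iu\|_{H^s}$. Each $\eta_ju$ lies in $H_X$, and
$$z_i^2\lesssim a(\eta_iu,\eta_iu)=a(u,\eta_i^2u)+\sum_jc_i(\eta_ju,\eta_iu).$$
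The first term is at most $\lambda_iz_i$. By Lemma 5, the terms with $|i-j|\le2$ are $O(L^{-1}z_iz_j)$. If $|i-j|\ge3$, then $\eta_i\eta_j=0$, so (8) and (F4) give
$$|c_i(\eta_ju,\eta_iu)|=|a(\eta_ju,\eta_i^2u)|\lesssim L^{-2s}\omega_{ij}z_iz_j .$$
Let $\Omega=(\omega_{ij})$. Since $2s>1$, we obtain the componentwise inequality
$$z\le C_1\lambda+C_1L^{-1}\Omega z .$$
Fix $L\ge\max(1,2C_0C_1)$, and then $h_0$ so small that $Lh_0\le1$ and (F4) applies at scale $Lh_0$. The nonnegative matrix $C_1L^{-1}\Omega$ has row sums at most $1/2$. Iterating gives
$$z\le C_1\sum_{\nu\ge0}(C_1L^{-1}\Omega)^\nu\lambda .$$
By (7), $(C_1L^{-1}\Omega)^\nu\lesssim2^{-\nu}\Omega$ entrywise, and the claim follows. ∎

From now on $L$ is fixed, so $\ell\asymp h$. By (F4) and (F5), $\|\eta_iv\|_{H^s}\lesssim\|v\|_{H^s}$ for $v\in H_X$. We apply Lemma 6 twice, using (4).

First, let $g$ be a finite measure. For $v\in H_X$, (F4) gives $|\langle g,\eta_iv\rangle|\lesssim h^{s-k/2}|g|(Q_i)\|v\|_{H^s}$. Therefore
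$$\|\eta_iETg\|_{H^s}\lesssim h^{s-k/2}\sum_j\omega_{ij}\,|g|(Q_j). \tag{9}$$

Second, let $f\in H^s$ and write $a(f,\eta_iv)=\sum_ja(\eta_jf,\eta_iv)$. Use the boundedness of $a$ for $|i-j|\le2$, and (8) with (F4) otherwise. This allows the choice $\lambda_i=C\sum_j\omega_{ij}\|\eta_jf\|_{H^s}$. By (7),
$$\|\eta_iEf\|_{H^s}+\|\eta_iIf\|_{H^s}\lesssim\sum_j\omega_{ij}\|\eta_jf\|_{H^s}. \tag{10}$$

Neither (9) nor (10) involves the separation radius.

## 5. Proofs of Theorems 1 and 2

For $u\in H^s$ define
$$N_p(u)=h^{s-k/2+k/p}\,\big\|(\|\eta_iu\|_{H^s})_{i\in J}\big\|_{\ell_p}.$$
By (7) and symmetry, $\Omega$ is bounded on every $\ell_p(J)$. So (9), Hölder's inequality on each $Q_j$, and (10) give
$$N_p(ETg)\lesssim h^{2s}\|g\|_{L_p},\qquad N_p(If)\lesssim N_p(f). \tag{11}$$

**Lemma 7.**

(i) If $0\le\mu<\sigma:=s-k(1/2-1/r)_+$, then $\|u\|_{W^\mu_r}\lesssim h^{-\mu-\kappa}N_p(u)$.

(ii) If $t\le h$, then $N_p(v)\lesssim(h/t)^{s_p}[v]_{p,t}$.

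*Proof.* (i) Since $\#J\lesssim h^{-k}$, we have $N_r\lesssim h^{-\kappa}N_p$. So assume $p=r$. The functions $u_i=\eta_iu$ satisfy
$$\|u_i\|_{L_r}+h^\sigma\|u_i\|_{B^\sigma_r}\lesssim h^{s-k/2+k/r}\|u_i\|_{H^s}.$$
The first term is bounded by (F4). For $r\ge2$, the second is bounded by Sobolev embedding. For $r<2$, describe $B^s_r$ by $K$-th differences in charts and use Hölder's inequality, noting that each difference of $u_i$ is supported on a set of measure $O(h^k)$.

Differences of the $u_i$ with a common step of length at most $h$ have boundedly overlapping supports. Differences of $u$ with longer steps are controlled by $\|u\|_{L_r}$. Hence $\|u\|_{L_r}+h^\sigma\|u\|_{B^\sigma_r}\lesssim N_r(u)$, and (F1) applies.

(ii) By Leibniz's rule and bounded overlap, the sequence $([\eta_iv]_{p,t})_i$ has $\ell_p$ norm $O([v]_{p,t})$. For $p\le2$, (F1) gives $\|\eta_iv\|_{H^s}\lesssim t^{-s_p}[\eta_iv]_{p,t}$. For $p\ge2$, (F1) and Hölder's inequality give $\|\eta_iv\|_{H^s}\lesssim t^{-s}h^{k/2-k/p}[\eta_iv]_{p,t}$. Insert these bounds in the definition of $N_p$. ∎

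A continuous $f$ with $f|_X=y$ satisfies $If=IF_y$. So (11), Lemma 7(ii) and (6) yield
$$N_p(If)\lesssim\rho^{s_p}q^{k/p}\|f|_X\|_{\ell_p}. \tag{12}$$

**Proof of Theorem 2.** By (F4),
$$|u(x)|\lesssim h^{s-k/2}\sum_{i:\,x\in Q_i}\|\eta_iu\|_{H^s}.$$
The bound for $\psi_X$ follows from this and (9) with $g=\delta_y$. The bound for $\chi_\xi$ follows from (10) with $f=b((\cdot-\xi)/q)$, because only boundedly many $\eta_jf$ are nonzero and each has $H^s$ norm $O(q^{k/2-s})$. The bound for $\Lambda_X$ follows from (12) with $p=\infty$. ∎

**Proof of Theorem 1(a).** For $\beta=2s$, combine (11) with Lemma 7(i).

Let $\beta<2s$ and $\|f\|_{\beta,p}=1$. Take $f=\sum_tf_t$ from (F2). The series converges uniformly because $\beta>k/p$. Put $f^\flat=\sum_{t>h}f_t$ and $f^\sharp=f-f^\flat$, so that
$$Ef=Ef^\flat+f^\sharp-If^\sharp .$$
By (F1),
$$\|f^\sharp\|_{W^\mu_r}\lesssim\sum_{t\le h}t^{\beta-\mu-\kappa}\lesssim h^{\beta-\mu-\kappa}. \tag{13}$$
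By (11) and (5),
$$N_p(Ef^\flat)\lesssim h^{2s}\sum_{t>h}t^{\beta-2s}\lesssim h^\beta .$$

It remains to bound $N_p(If_t)$ for $t\le h$. For $q<t\le h$ we use (11) and Lemma 7(ii). For $t\le q$, Sobolev embedding on the disjoint balls of radius $t$ about the nodes gives $\|f_t|_X\|_{\ell_p}\lesssim t^{-k/p}[f_t]_{p,t}$, and we use (12). Altogether,
$$N_p(If^\sharp)\lesssim\sum_{q<t\le h}(h/t)^{s_p}t^\beta+\rho^{s_p}\sum_{t\le q}(q/t)^{k/p}t^\beta\lesssim\Theta h^\beta .$$
Lemma 7(i) completes the proof. ∎

For part (b) we need a Bernstein inequality. Compare [MNPW] for spheres and [HRW] for the Hilbert scale.

**Lemma 8.** Let $\sigma_*=2s-k+k/r$, $g\in L_r$, $u\in V_X$ and $e=Tg-u$. For $q\le1$,
$$\|e\|_{B^{\sigma_*}_r}\lesssim q^{-\sigma_*}D,\qquad\text{where } D=\|e\|_{L_r}+q^{2s}\|g\|_{L_r}.$$

*Proof.* Let $r'$ be conjugate to $r$, so that $\sigma_*=2s-k/r'$. Write $Ae=g-\sum_\xi c_\xi\delta_\xi$. By (5) and (6),
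$$\Big|\sum_\xi c_\xi y_\xi\Big|=|\langle g,F_y\rangle-\langle e,AF_y\rangle|\lesssim q^{-\sigma_*}D\,\|y\|_{\ell_{r'}}.$$
Hence $\|c\|_{\ell_r}\lesssim q^{-\sigma_*}D$.

Let $P_j$ be the Littlewood–Paley operators in charts. By (F3),
$$\|e\|_{B^{\sigma_*}_r}\lesssim\sup_j2^{-jk/r'}\|P_jAe\|_{L_r}.$$
If $2^j\le1/q$, use $\|P_jAe\|_{L_r}\lesssim2^{2sj}\|e\|_{L_r}$, which also follows from (F3). If $2^j>1/q$, the separation of the nodes gives $\|P_jAe\|_{L_r}\lesssim\|g\|_{L_r}+2^{jk/r'}\|c\|_{\ell_r}$. In both cases the $j$-th term of the supremum is $O(q^{-\sigma_*}D)$. ∎

**Proof of Theorem 1(b).** Let $\|f\|_{\beta,p}=1$. Then $\|f\|_{B^\beta_p}\lesssim1$, also for $\beta=2s$. Split $f=f^\flat+f^\sharp$ as above, except that we take $f^\flat=f$ when $\beta=2s$ and $\kappa=0$. In all cases
$$\|Af^\flat\|_{L_r}\lesssim h^{\beta-\kappa-2s},$$
by (5), or by Hölder's inequality in the exceptional case.

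Put $e=f^\flat-If=Ef-f^\sharp$. Part (a) and (13) give $\|e\|_{L_r}\lesssim h^{\beta-\kappa}$. By Lemma 8 and (F1),
$$\|e\|_{W^\mu_r}\lesssim h^{\beta-\kappa-\mu}\qquad\text{for every }0\le\mu<\sigma_* . \tag{14}$$
Adding (13) proves the claim. ∎

We record one consequence. Take $r=p$ and $\mu=\beta$ in (14), and bound $f^\flat$ by (F2). For $\rho\le\rho_0$ this gives
$$\|If\|_{B^\sigma_p}\lesssim\|f\|_{B^\sigma_p}\qquad\text{whenever }k/p<\sigma<2s-k+k/p. \tag{15}$$
We call these spaces $B^\sigma_p$ *admissible*.

## 6. Restricted kernels

### 6.1 Conditions (1) and (3) imply regularity

Under (3), convolution with $\phi$ is a pseudodifferential operator on $\mathbb R^d$. In particular $\phi$ is smooth away from $0$. Take a slice chart $x=(x',x'')$ in which $M=\{x''=0\}$.

By coordinate invariance [Hö, §18.1], the kernel in this chart is, up to a smooth function and a smooth positive Jacobian factor,
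$$\int_{\mathbb R^d}e^{\mathrm i(x-y)\cdot\zeta}\,\mathfrak p(x,\zeta)\,d\zeta,\qquad \mathfrak p\in S^{-2\tau}_{1,0}.$$
By (1), $\operatorname{Re}\mathfrak p\gtrsim|\zeta|^{-2\tau}$ for large $\zeta$. The integral converges absolutely.

Setting $x''=y''=0$ gives the kernel of an operator with symbol $\int\mathfrak p(x',0,\zeta',\zeta'')\,d\zeta''$. For $j\ge0$,
$$\int_{\mathbb R^{d-k}}(1+|\zeta|)^{-2\tau-j}d\zeta''\asymp(1+|\zeta'|)^{-2s-j}.$$
So this symbol belongs to $S^{-2s}_{1,0}$ and is elliptic. Thus $\psi$ is regular. Without (1), the same argument still gives $T\in\Psi^{-2s}$.

### 6.2 Wendland kernels

Let $\phi(x)=\phi_{d,m}(|x|/\delta)$ with $m\ge1$. We use the following facts from [Wd, Chapters 9 and 10].

* Condition (1) holds with $2\tau=d+2m+1$, so $2s=k+2m+1$.
* For $|x|\le\delta$, $\phi$ is a polynomial in $|x|$ whose odd terms have degree at least $2m+1$.
* This polynomial is divisible by $(\delta-|x|)^n$, where $n=\lfloor d/2\rfloor+2m+1$.

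Choose an even $\theta\in C_c^\infty(\{|x|<\delta/2\})$ with $\theta(0)=1$ and $\widehat\theta\ge0$. Choose a radial $\theta_2\in C_c^\infty(\{\delta/2<|x|<2\delta\})$ equal to $1$ near $|x|=\delta$. Put
$$\phi_0=\theta\phi,\qquad\phi_1=(1-\theta-\theta_2)\phi,\qquad\phi_2=\theta_2\phi,$$
and split $T=T_0+T_1+T_2$ accordingly.

The Fourier transform of a $C_c^\infty$ multiple of $|x|^{2m+1}$ is a symbol of order $-2\tau$. It has order $-2\tau-1$ if the smooth factor vanishes at $0$. Also, $\widehat{\phi_0}$ is a positive multiple of $\widehat\theta*\widehat\phi$, so $\phi_0$ satisfies (1). By §6.1, the restriction $\psi_0$ of $\phi_0$ is regular, and $T_1\in\Psi^{-2s-1}$.

If $\delta\ge\operatorname{diam}M$, then $\phi_2(x-y)$ is smooth on $M\times M$. In that case $\psi$ is regular.

### 6.3 Proof of Theorem 3

A subscript $0$ refers to the regular kernel $\psi_0$. Put $W=(T_1+T_2)A_0$. Then $T=(1+W)T_0$, and $1+W$ maps the trial space of $\psi_0$ onto $V_X$. The hypothesis on $k$ says exactly that $n+1\ge2s$.

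**Step 1: $W$ maps $H^\sigma$ to $H^{\sigma+1/2}$ for all real $\sigma$.**

The kernel of $T_2$ is a smooth multiple of $\int_{\mathbb R}e^{\mathrm i\zeta(|x-y|-\delta)}c(\zeta)\,d\zeta$, with $c\in S^{-n-1}(\mathbb R)$. Let $\Phi=|x-y|^2/2$ on $M\times M$. In local coordinates with metric matrix $G$, at pairs of points at distance $O(\delta)$,
$$\Phi_x=G(x-y)+O(\delta^2),\quad\Phi_y=-G(x-y)+O(\delta^2),\quad\Phi_{xy}=-G+O(\delta).$$
So, on $\{|x-y|=\delta\}$,
$$\left|\det\begin{pmatrix}0&\Phi_y^{\mathsf T}\\ \Phi_x&\Phi_{xy}\end{pmatrix}\right|=\delta^2\det G\,(1+O(\delta)),$$
which is nonzero for $\delta<\delta_0(M)$. This is the rotational curvature condition. It says that $T_2$ is a Fourier integral operator associated with a local canonical graph. Its order is $-(n+1)-(k-1)/2$.

Such an operator of order $\gamma$ maps $H^\sigma$ to $H^{\sigma-\gamma}$ [Hö, §25.3]. Finally, $n+1+(k-1)/2\ge2s+1/2$. This is clear for $k\ge2$, and for $k=1$ we have $n\ge2s$.

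**Step 2: $W$ is bounded on $B^\sigma_p$ for $0<\sigma<2s$ and $1\le p\le\infty$.**

By (F3), it suffices to show that $T_2$ maps $B^{\sigma-2s}_p$ to $B^\sigma_p$. Split $T_2=\sum_tR_t$ by a smooth dyadic partition into the regions $1-|x-y|/\delta\asymp t$. The $j$-th derivatives of the kernel of $R_t$ are $O(t^{n-j})$. The sections of its support have measure $O(t)$, because the tangential gradients of $|x-y|$ are bounded below there.

Let $\|g\|_{B_p^{\sigma-2s}}=1$. Cutting at frequency $1/t$ gives $g=g'+g''$ with
$$\|g'\|_{L_p}+t^{-K}\|g''\|_{W_p^{-K}}\lesssim t^{\sigma-2s}.$$
Here $W^{-K}_p$ consists of sums of derivatives of order at most $K$ of $L_p$ functions. Integration by parts and Schur's test give
$$[R_tg]_{p,t}\lesssim t^{n+1}t^{\sigma-2s}\le t^\sigma .$$
Now apply (F2).

**Step 3: two consequences.**

By real interpolation, Step 2 also holds on $B^\sigma_{p,p}$. Complex interpolation with Step 1 then gives, for each $1<p<\infty$, an $\varepsilon_p>0$ such that
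$$W:B^\sigma_p\to B^{\sigma+\varepsilon_p}_p\qquad(0<\sigma<2s). \tag{16}$$
Here we decrease $\varepsilon_p$ slightly to absorb the change of the third Besov index.

By Step 1, $W$ is compact on each $H^\sigma$, and the null space of $1+W=TA_0$ consists of smooth functions. This null space is therefore trivial, and $1+W$ is invertible on each $H^\sigma$. In particular $A=A_0(1+W)^{-1}$ preserves $C^\infty$. For large $\nu$, the identity
$$(1+W)^{-1}=\sum_{j<\nu}(-W)^j+(1+W)^{-1}(-W)^\nu,$$
together with Steps 1 and 2 and Sobolev embedding, shows that $(1+W)^{-1}$ is bounded on $B^\sigma_p$ for $0<\sigma<2s$ and $1\le p\le\infty$.

**Step 4: $I$ is uniformly bounded on every admissible space.**

Put $U=(1+W)^{-1}I$. It takes values in the trial space of $\psi_0$. It is uniformly bounded on $H^s$, because $I$ is an $a$-orthogonal projection. We have
$$I_0(1+W)U=I_0,\qquad U(1+W)I_0=I_0,\qquad I_0U=UI_0=U .$$
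With $S=-I_0W$ and $S'=-WI_0$, these identities read $U=I_0+SU=I_0+US'$. Hence
$$U=\sum_{j<2\nu}S^jI_0+S^\nu U(S')^\nu . \tag{17}$$
By (15) and Step 2, $S$ and $S'$ are uniformly bounded on each admissible space.

Write $Y\to Z$ if, for every sufficiently large $\nu$, both $S^\nu$ and $(S')^\nu$ map $Y$ to $Z$ with norms bounded independently of $X$. Among admissible spaces this relation is transitive, and it holds when $Y\subset Z$. By repeated use of (16), it holds between any two admissible spaces with the same $p\in(1,\infty)$.

For any $p\in[1,\infty]$ and $\varepsilon>0$, we have $B^{\sigma+\varepsilon}_{\tilde p}\subset B^\sigma_p\subset B^{\sigma-\varepsilon}_{\tilde p}$ when $1/\tilde p$ is close to $1/p$. By connectedness, the relation therefore holds between any two admissible spaces.

The space $H^s$ lies between the admissible spaces $B_2^{s\pm\varepsilon}$. So $Y\to H^s$ and $H^s\to Y$ for every admissible $Y$. By (17), $U$ is uniformly bounded on $Y$, and so is $I=(1+W)U$.

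**Step 5: conclusion.**

By (F1) it suffices to find $\sigma>\mu$ with
$$\|Ef\|_{L_r}+h^\sigma\|Ef\|_{B^\sigma_r}\lesssim h^{\beta-\kappa}\|f\|_{\beta,p}. \tag{18}$$
If $r<p$, it is enough to prove this for a larger exponent $\tilde r<p$, which we choose so that
$$\max(k/p,\ \mu-2s+k)<k/\tilde r<\min(k/r,\ \beta).$$
So in all cases we may assume $k/r<\beta-\kappa$. Choose
$$\max(\mu,\ k/r)<\sigma<\min(\beta-\kappa,\ 2s-k+k/r).$$

Put $w=(1+W)^{-1}f$. For $\beta<2s$, Step 3 gives $\|w\|_{B^\beta_p}\lesssim\|f\|_{\beta,p}$. For $\beta=2s$ we have $A_0w=Af$. Since $(1+W)I_0w\in V_X$,
$$Ef=E(1+W)E_0w .$$
Steps 2 and 4, and Theorem 1(b) for $\psi_0$, bound the second term of (18). Since $Ef$ vanishes on $X$, we have $Ef=E_0Ef$. So Theorem 1 for $\psi_0$ gives $\|Ef\|_{L_r}\lesssim h^\sigma\|Ef\|_{B^\sigma_r}$. This proves (18).

Finally, the error estimate and (6) give
$$\|IF_y\|_{L_\infty}\lesssim\|F_y\|_{L_\infty}+h^s\|F_y\|_{B^s_\infty}\lesssim\|y\|_{\ell_\infty}.$$
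Hence $\Lambda_X\lesssim1$. ∎

## 7. Proof of Theorem 4

For (a) and (b), use the partition of Section 4 at scale $\ell=\varepsilon(\#X)^{-1/k}$, and put
$$w=\sum_{i:\,Q_i\cap X=\emptyset}\eta_i .$$
Then $0\le w\le1$, $w|_X=0$, and $w=1$ outside a set of measure $O(\varepsilon^k)$. For a fixed smooth $\theta$, any $f\in H^s$ and any $u\in V_X$, the reproducing property and (5) give
$$\langle Af,\theta w\rangle=\langle f-u,A(\theta w)\rangle,\qquad\|A(\theta w)\|_{L_\infty}\lesssim\ell^{-2s}. \tag{19}$$

**(a)** Choose $\theta$ with $\langle g,\theta\rangle=1$. Since $g\in L_1$, there is $\varepsilon>0$ such that $\langle g,\theta w\rangle\ge1/2$ for all $X$. Then (19) gives $\|f-u\|_{L_1}\gtrsim\ell^{2s}$. The last assertion follows from Theorem 1, because $\#X\asymp h^{-k}$ on quasi-uniform nodes.

**(b)** Suppose such a sequence exists. Let $f$ and $\theta$ be smooth with disjoint supports. Let $O$ be a neighbourhood of $\operatorname{supp}\theta$ at positive distance from $\operatorname{supp}f$.

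On $O$, the assumed decay gives $|Ef|=|If|\lesssim h^{\gamma-k}=o(h^{2s})$. Outside $O$ we have $|A(\theta w)|\lesssim1$ by (F3), and $\|Ef\|_{L_\infty}\to0$ by Theorem 1. So, for fixed $\varepsilon$, (19) gives $\langle Af,\theta w\rangle\to0$. It follows that $|\langle Af,\theta\rangle|\lesssim\varepsilon^k$ for every $\varepsilon$, and so $\langle Af,\theta\rangle=0$.

Thus $A$ does not increase supports. By Peetre's theorem [P], a linear operator on $C^\infty(M)$ with this property is a differential operator. Its order is $2s$, and a positive elliptic differential operator has even order. So $s\in\mathbb N$, a contradiction.

**(c)** We perturb a Matérn kernel by functions that vanish at all differences of nodes. Identify $\mathbb R^k$ with $\mathbb R^k\times\{0\}$.

*The kernel.* For small dyadic $t$, let $P$ be the power of two with $\frac12<(K+1)Pt\le1$. Put $Z_t=(K+1)t\{1,\dots,P\}^k$. Tensor products of Rudin–Shapiro sequences give signs $\epsilon_z=\pm1$ with
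$$\Big|\sum_{z\in Z_t}\epsilon_ze^{\mathrm iz\cdot\zeta}\Big|\le(2P)^{k/2}\quad\text{for all }\zeta .$$
With $x_t=te_1/2$, where $e_1$ is the first coordinate vector, define
$$G_t(x)=t^{2s-k/2}\sum_{z\in Z_t}\epsilon_z\,b\Big(\frac{x-x_t+z}t\Big),\qquad \Gamma_t(x)=G_t(x)+G_t(-x).$$
The function $\Gamma_t$ is smooth, even and supported in $[-2,2]^d$, and it vanishes on $t\mathbb Z^k$. Moreover $|\widehat{\Gamma_t}(\zeta)|\lesssim t^{2\tau}|\widehat b(t\zeta)|$. Summing over dyadic $t$,
$$\sum_t|\widehat{\Gamma_t}(\zeta)|\lesssim(1+|\zeta|^2)^{-\tau}.$$
Let $\widehat{\phi_*}=(1+|\zeta|^2)^{-\tau}$. For a small fixed $c>0$, the function
$$\phi=\phi_*+c\sum_j\Gamma_{t_j}$$
satisfies (1) for every strictly decreasing sequence of small dyadic numbers $t_j$.

*The nodes.* Let $X_t$ consist of $t\mathbb Z^k\cap[-5,5]^k$, together with a maximal family of points of $M\setminus[-5,5]^d$ that keeps the whole set $t$-separated. Then $h\asymp q\asymp t$. Define a measure on $X_t\cap[0,2]^k$ by
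$$\lambda_t=t^{k-2s}\sum_{z\in Z_t}\epsilon_z\sum_{l=0}^K(-1)^l\binom Kl\delta_{z+lte_1}.$$
It has four properties.

1. We have $\|\phi_**\lambda_t\|_{L_\infty}\lesssim1$. Indeed, the $K$-th difference of $\phi_*$ with step $te_1$ is $O\big(t^{2s-k}(1+|x|/t)^{2s-k-K}\big)$. For $|x|\lesssim t$ this follows by Fourier inversion. Otherwise it follows from $|\nabla^K\phi_*(x)|\lesssim|x|^{2s-k-K}$. Since $K>2s$, these bounds can be summed over $Z_t$.

2. For each fixed $\Gamma\in C_c^\infty$, we have $\|\Gamma*\lambda_t\|_{L_\infty}=O(t^{K-2s})\to0$ as $t\to0$.

3. For dyadic $t'\le t$, the function $\Gamma_{t'}*\lambda_t$ vanishes on $t'\mathbb Z^k$ and outside $[-4,4]^d$. Hence it vanishes on $X_t$. If $t'<t$, it also vanishes at $x_t$.

4. We have $\Gamma_t*\lambda_t(x_t)=t^{k/2}P^k\asymp t^{-k/2}$. Indeed, $\Gamma_t(x_t-z-lte_1)$ equals $t^{2s-k/2}\epsilon_z$ for $l=0$ and vanishes for $1\le l\le K$.

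*The lower bounds.* By property 2, we can choose the $t_j$ inductively so that $\|\sum_{i<j}\Gamma_{t_i}*\lambda_{t_j}\|_{L_\infty}\le1$. Let $t=t_j$, $X=X_t$ and $u=(\phi*\lambda_t)|_M\in V_X$. Properties 1, 3 and 4 give
$$\|u|_X\|_{\ell_\infty}\lesssim1,\qquad u(x_t)\gtrsim t^{-k/2}$$
for large $j$. Hence $\Lambda_X\gtrsim t^{-k/2}\asymp\sqrt{\#X}$.

With $y=u|_X$, the function $F_y$ satisfies $\|F_y\|_{B^\beta_\infty}\lesssim t^{-\beta}$ and $\|F_y-IF_y\|_{L_\infty}\gtrsim t^{-k/2}$. Normalizing $F_y$ gives the last claim. ∎

## 8. What is not covered

Manifolds with boundary are not treated. Neither are Wendland kernels with $\delta_0\le\delta<\operatorname{diam}M$, or those with $\delta<\delta_0$ when $k>\lfloor d/2\rfloor+1$. In Theorem 3 the constants depend on $\delta$ and on the bound for the mesh ratio.
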